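\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\WB}{W^{\mathsf{B}}}
\newcommand{\WD}{W^{\mathsf{D}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
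\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Perfect models and square roots in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Zhang showed that a finite Coxeter group has a perfect model exactly when
none of its irreducible factors has type $\tD_{2m}$ with $m\geq 2$, $\tE_6$, $\tE_7$,
$\tE_8$, $\tF_4$, or $\tH_4$. We give a short proof of this theorem that needs no character
tables, Littlewood--Richardson coefficients, or computer calculations.
The character of a perfect model counts square roots. We deduce that a perfect model forces
certain elliptic elements to be squares, and in each excluded type we find one that is not.
\end{abstract}

\section{Introduction}\label{intro-sect}

A \defn{model} for a finite group is a family of linear characters of subgroups whose
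induced characters add up to the sum of all irreducible characters of the group.

\begin{example}\label{intro-ex}
Let $W$ be a finite dihedral group with Coxeter generators $s$ and $t$.
Its irreducible representations have degree at most two. In those of degree two the element $s$
is not a scalar, so it has eigenvalues $1$ and $-1$. By Frobenius reciprocity,
$\Ind_{\langle s\rangle}^W(\sgn)$ is the sum of the irreducible characters of degree two
and the linear characters with value $-1$ at $s$.
Adjoining the remaining linear characters of $W$ gives a model.
\end{example}

This is an instance of a \defn{perfect model}, a notion that Marberg and Zhang introduced
in \cite{MZ1} in order to construct Gelfand models and $W$-graphs for Iwahori--Hecke algebras.
We recall the definition.

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$ put $W_J=\langle J\rangle$ and
$W_J^+=W_J\rtimes\Aut(W_J,J)$, where $\Aut(W_J,J)$ is the group of automorphisms of $W_J$
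that preserve $J$. Following Rains and Vazirani \cite{RV}, call $z\in W_J^+$ a
\defn{perfect involution} if $z^2=1$ and $(zt)^4=1$ for every reflection $t\in W_J$.
The case $z=1$ is allowed.
A \defn{model triple} $\TT=(J,z,\sigma)$ is given by a subset $J\subseteq S$, a perfect
involution $z\in W_J^+$ taken up to $W_J$-conjugacy, and a homomorphism
$\sigma:W_J\to\{\pm1\}$. Its character is
\[
\chi^\TT:=\Ind_{C_J(z)}^W\bigl(\sigma|_{C_J(z)}\bigr),
\qquad\text{where } C_J(z):=\{w\in W_J: wz=zw\}.
\]
A set $\cM$ of model triples is a \defn{perfect model} if
$\sum_{\TT\in\cM}\chi^\TT=\sum_{\psi\in\Irr(W)}\psi$.

The purpose of this note is to give a new proof of the main theorem of \cite{MZ2}.

\begin{theorem}[{Marberg and Zhang \cite[Thm.~1.3]{MZ2}}]\label{main-thm}
The irreducible finite Coxeter groups that admit perfect models are precisely those of types
$\tA_{n-1}$, $\tB_n$, $\tD_{2n+1}$, $\tH_3$, and $\tI_2(n+1)$, where $n\geq2$.
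An arbitrary finite Coxeter group admits a perfect model if and only if all of its irreducible
factors do.
\end{theorem}

The original proof shows that induction from parabolic subgroups of corank at least two
is never multiplicity-free, and then determines the perfect models in each classical type
using Littlewood--Richardson rules. It treats $\tD_4$ and the exceptional groups by computer,
and reducible groups by a separate argument. That approach also gives uniqueness results for
perfect models, which we do not address.
More recently, Zhang \cite{Zhang} has classified the models of irreducible groups in which
$C_J(z)$ may be any quasiparabolic subgroup of $W_J$. His work builds on the corank theorem
and uses computer enumerations of subgroups; it finds that models of this wider kind do exist
in type $\tD_{4k+2}$. The groups in Theorem~\ref{main-thm} are also the ones with
\defn{involution models}, which were classified earlier by Baddeley
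\cite{Baddeley,BaddeleyThesis} and Vinroot \cite{Vinroot}. None of these results is used below.

Our proof looks at character values instead of irreducible constituents. The character of a
perfect model is the function that counts square roots. At certain elliptic elements every term
in the formula for this character is nonnegative, so a single nonzero term forces the element to
be a square. This observation, Lemma~\ref{key-lem}, is the new ingredient. It disposes of all the
excluded types, and it applies directly to reducible groups.

For existence we use known models. Those in classical types are the ones in
\cite[Thm.~1.4]{MZ1}, which go back to Inglis, Richardson, and Saxl \cite{IRS} in type $\tA$ and
are closely related to the constructions in \cite{AB,Baddeley} in types $\tB$ and $\tD$.
Those in types $\tH_3$ and $\tI_2(m)$ appear in \cite[\S6]{MZ2}.
We verify all of them from scratch. In types $\tA$ and $\tB$ our verification is a condensed
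form of the square root count of Adin, Postnikov, and Roichman \cite{APR1,APR2}.

Section~\ref{prelim-sect} collects the textbook facts that we need and proves the key lemma.
Sections~\ref{ab-sect} and \ref{d-sect} deal with the classical groups.
Section~\ref{e-sect} deals with the remaining groups and completes the proof of
Theorem~\ref{main-thm}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Induction and square roots}

If $\sigma$ is a character of a subgroup $H\subseteq W$, then
\begin{equation}\label{ind-eq}
\Ind_H^W(\sigma)(g)=\frac1{|H|}\sum_{\substack{x\in W\\ xgx^{-1}\in H}}\sigma(xgx^{-1}).
\end{equation}
Let $r_W(g):=|\{y\in W:y^2=g\}|$. Every complex representation of a finite Coxeter group can be
realized over $\RR$ \cite[Thm.~6.3.8]{GP}, so the Frobenius--Schur theorem
\cite[Ch.~4]{Isaacs} gives $r_W=\sum_{\psi\in\Irr(W)}\psi$.
Thus a set $\cM$ of model triples is a perfect model if and only if
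\begin{equation}\label{fs-eq}
\sum_{\TT\in\cM}\chi^\TT=r_W.
\end{equation}

\subsection{Perfect involutions as isometries}

Let $W$ act on its Euclidean reflection representation $V$, with a root system $\Phi$ of unit
vectors and simple roots $\alpha_s$ for $s\in S$.
A \defn{parabolic subgroup} $P$ is a conjugate of some $W_J$. Write $\Phi_P$ for its set of roots
and $V_P$ for their span. Then $\Phi_P=\Phi\cap V_P$, and $P$ is the pointwise stabilizer of
$V_P^\perp$ in $W$ \cite[\S\S1.10--1.12]{Humphreys}.
We say that an isometry $z$ of $V_P$ is \defn{perfect} if $z^2=1$, $z\Phi_P=\Phi_P$, and
\begin{equation}\label{perfect-eq}
z\alpha=\pm\alpha\quad\text{or}\quad z\alpha\perp\alpha\qquad\text{for each }\alpha\in\Phi_P.
\end{equation}

An automorphism $\theta\in\Aut(W_J,J)$ acts on $V_{W_J}$ by the isometry
$\alpha_s\mapsto\alpha_{\theta(s)}$. This identifies $W_J^+$ with a group of isometries of
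$V_{W_J}$ that preserve $\Phi_{W_J}$. If $z^2=1$ and $t$ is the reflection in $\alpha$, then
$(zt)^4=1$ says that the reflections in $\alpha$ and $z\alpha$ commute.
Hence $z\in W_J^+$ is a perfect involution exactly when it is a perfect isometry.

\subsection{Elliptic elements}

An element $g$ of a parabolic subgroup $P$ is \defn{elliptic} in $P$ if it fixes no nonzero vector
of $V_P$, that is, if $(g-1)V=V_P$. In this case every parabolic subgroup $Q$ containing $g$ has
$V_Q\supseteq V_P$, and therefore contains $P$. Write $[P,P]$ for the commutator subgroup of $P$.

\begin{lemma}\label{key-lem}
Suppose $W$ has a perfect model. Let $P$ be a parabolic subgroup, and let $g$ be an elliptic
element of $P$ that is a square in $W$. Then there is a perfect isometry $z$ of $V_P$, commuting
with $g$, such that every $c\in[P,P]$ that is elliptic in $P$ and commutes with $z$ is a square
in $W$.
\end{lemma}

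\begin{proof}
Let $\cM$ be a perfect model. As $r_W(g)>0$, some $\TT=(J,z,\sigma)\in\cM$ has
$\chi^\TT(g)\neq0$. By \eqref{ind-eq}, after conjugating the pair $(P,g)$ we may assume that
$g\in C_J(z)$. Then $P\subseteq W_J$. Since $z$ commutes with $g$, it preserves
$(g-1)V_{W_J}=V_P$, and so it restricts to a perfect isometry of $V_P$.

Let $c\in[P,P]$ be elliptic in $P$ and commute with this restriction. As $c$ is trivial on
$V_P^\perp$, we have $c\in C_J(z)$.
Now take any $(J',z',\sigma')\in\cM$ and any $x\in W$ with $xcx^{-1}\in C_{J'}(z')$.
Ellipticity gives $xPx^{-1}\subseteq W_{J'}$, so $xcx^{-1}\in[W_{J'},W_{J'}]$ and
$\sigma'(xcx^{-1})=1$. Therefore every term is positive when we expand
$r_W(c)=\sum_{\TT'\in\cM}\chi^{\TT'}(c)$ using \eqref{ind-eq}.
There is at least one term, given by $\TT'=\TT$ and $x=1$, so $r_W(c)>0$.
\end{proof}

We will apply this lemma with $P$ inside an irreducible factor $W_1$ of $W$.
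Note that an element of $W_1$ is a square in $W$ if and only if it is a square in $W_1$.

\subsection{Models for reducible groups}

\begin{lemma}\label{prod-lem}
If the finite Coxeter groups $W_1$ and $W_2$ have perfect models, then so does $W_1\times W_2$.
\end{lemma}

\begin{proof}
Let $\TT_i=(J_i,z_i,\sigma_i)$ be a model triple for $W_i$. Every root of
$W_{J_1}\times W_{J_2}$ belongs to one of the factors, so $z_1z_2$ is perfect by
\eqref{perfect-eq}. The model triple $(J_1\sqcup J_2,z_1z_2,\sigma_1\boxtimes\sigma_2)$ has character
$\chi^{\TT_1}\boxtimes\chi^{\TT_2}$. Now let $\TT_1$ and $\TT_2$ range over perfect models.
\end{proof}

\section{Perfect models in types A and B}\label{ab-sect}

Let $\Gamma$ be $\{1\}$ or $\{\pm1\}$, and let $G_n$ be the group of $n\times n$ monomial matrices
with nonzero entries in $\Gamma$. Thus $G_n$ is the symmetric group $S_n$ or the group $\WB_n$ of
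signed permutations. Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. The simple generators
are the transpositions $s_i=(i,i+1)$ for $0<i<n$, together with the sign change $s_0$ of $e_1$ in
type $\tB$.

A \defn{cycle} of $g\in G_n$ is an orbit $I\subseteq[n]:=\{1,\dots,n\}$ of the underlying
permutation. It is \defn{positive} or \defn{negative} according to whether $g^{|I|}$ acts on
$\RR^I$ as $1$ or $-1$. A \defn{pairing} of a set $I\subseteq[n]$ is a monomial map $z$ of
$\RR^I$, with nonzero entries in $\Gamma$, such that $z^2=1$ and the underlying permutation has no
fixed points. The empty set has one pairing.

For $0\leq k\leq n/2$ let $J_k:=S\setminus\{s_{2k}\}$, read as $S$ if there is no generator
$s_{2k}$. Then $W_{J_k}=G_{2k}\times S_{n-2k}$. Define
\[
z_k:=s_1s_3\cdots s_{2k-1},\qquad \sigma_k:=\one\boxtimes\sgn,\qquad \TT_k:=(J_k,z_k,\sigma_k).
\]
The element $z_k$ fixes the roots of $S_{n-2k}$, and it sends each root of $G_{2k}$ either to plus
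or minus itself or to a root with disjoint support. Hence $\TT_k$ is a model triple.

\begin{proposition}\label{ab-prop}
The set $\{\TT_k:0\leq k\leq n/2\}$ is a perfect model for $G_n$.
\end{proposition}

\begin{proof}
Consider the pairs $(z,E)$ in which $z$ is a pairing of some $I\subseteq[n]$ and $E$ consists of
one vector from $\Gamma e_i$ for each $i\notin I$. The group $G_n$ acts transitively on the pairs
with $|I|=2k$. The stabilizer of $(z_k,\{e_{2k+1},\dots,e_n\})$ is $C_{J_k}(z_k)$, and $\sigma_k$
records the sign of the permutation induced on $E$. By \eqref{ind-eq} and \eqref{fs-eq}, we must
show that for each $g\in G_n$,
\begin{equation}\label{ab-eq}
\sum_{(z,E)\text{ fixed by }g}\sgn(g|_E)=|\{y\in G_n:y^2=g\}|.
\end{equation}

A square root of $g$ commutes with $g$, and induces a permutation of order at most two on the set
of cycles of $g$. So does a fixed pair $(z,E)$, if we regard the cycles outside $I$ as fixed.
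We compare the contributions to the two sides of \eqref{ab-eq} from a given such permutation.
Both are products over its orbits, so there are only two cases to examine.

\emph{Two cycles $A$ and $B$ that are interchanged.}
Let $u:\RR^A\to\RR^B$ run over the monomial bijections, with nonzero entries in $\Gamma$, that
satisfy $ug=gu$. The relevant pairings are the maps $u\oplus u^{-1}$, and the relevant square roots
are the maps $u\oplus gu^{-1}$. The two counts agree.

\emph{One cycle of length $\ell$ that is preserved.}
Restrict $g$ to this cycle. The group $\Gamma\langle g\rangle$ is transitive on the vectors
$\gamma e_i$, and a map commuting with $g$ is determined by the image of one of them, so the
centralizer of $g$ is $\Gamma\langle g\rangle$.
If the cycle is negative, then this centralizer is the cyclic group $\langle g\rangle$ of order
$2\ell$. It contains no square root of $g$, and its only involution $-1$ is not a pairing.
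There is also no $g$-stable choice of $E$, so both sides are zero.
If the cycle is positive, then the centralizer is $\Gamma\times\langle g\rangle$, where $g$ has
order $\ell$. There are $|\Gamma|$ stable choices of $E$, each with sign $(-1)^{\ell-1}$.
When $\ell$ is odd the centralizer contains no pairings and $|\Gamma|$ square roots of $g$.
When $\ell$ is even it contains the $|\Gamma|$ pairings $\gamma g^{\ell/2}$, which cancel the
contribution of the sets $E$, and no square roots of $g$. The two sides agree in each case.
\end{proof}

\section{Perfect models in type D}\label{d-sect}

The group $\WD_n\subset\WB_n$ consists of the signed permutations with an even number of negative
entries, or equivalently with an even number of negative cycles. Its roots are
$(\pm e_i\pm e_j)/\sqrt2$ for $i\neq j$. Its simple generators are $s_0s_1s_0$ and
$s_1,\dots,s_{n-1}$.

\subsection{Odd rank}

\begin{proposition}\label{d-odd-prop}
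If $n\geq3$ is odd, then $\WD_n$ has a perfect model.
\end{proposition}

\begin{proof}
Let $\TT_k$ be the triples for $\WB_n$ from Section~\ref{ab-sect}, and put $H_k:=C_{J_k}(z_k)$.
An element of $H_k$ has the same sign in columns $2i-1$ and $2i$ for each $i\leq k$, and has no
other negative entries. Thus $H_k\subseteq\WD_n$, and $H_k$ is the centralizer of $z_k$ in the
standard parabolic subgroup $\WD_{2k}\times S_{n-2k}$ of $\WD_n$. With $z_k$ and the restriction
of $\sigma_k$, this parabolic subgroup gives a model triple $\TT_k'$ for $\WD_n$.

Since $n$ is odd we have $\WB_n=\WD_n\times\{\pm1\}$. For $g\in\WD_n$ it follows that
$\chi^{\TT_k}(g)=2\chi^{\TT_k'}(g)$ and $r_{\WB_n}(g)=2r_{\WD_n}(g)$.
Proposition~\ref{ab-prop} now gives \eqref{fs-eq} for the triples $\TT_k'$.
\end{proof}

\subsection{Even rank}

\begin{proposition}\label{d-even-prop}
If $W$ has an irreducible factor $P=\WD_n$ with $n\geq4$ even, then $W$ has no perfect model.
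\end{proposition}

\begin{proof}
A positive cycle of length $\ell$ has characteristic polynomial $x^\ell-1$, and a negative one has
$x^\ell+1$. For $y\in P$, the square $y^2$ is elliptic if and only if $y$ has no eigenvalue
$\pm1$, that is, if and only if all cycles of $y$ are negative and of even length.
Such elements $y$ exist: take two negative cycles of lengths $2$ and $n-2$.
Moreover, any such $y$ has at least two cycles, and each of them splits into two cycles of $y^2$.
So $P$ contains elliptic squares, and all of them have at least four cycles.

For $p,q>0$ with $p+q=n$, let $c_{p,q}:=c_p\oplus c_q\in P$, where $c_\ell$ is the negative cycle
$e_1\mapsto e_2\mapsto\dots\mapsto e_\ell\mapsto-e_1$. This element is elliptic, and it is not a
square because it has only two cycles. It has determinant $(-1)^n=1$, so it lies in $[P,P]$, since
the simple generators of $P$ are all conjugate.

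Let $G$ be the group of isometries of $\RR^n$ that preserve $\Phi_P$. It normalizes $P$.
By Lemma~\ref{key-lem}, it is enough to show that every perfect isometry $z$ has a $G$-conjugate
that commutes with some $c_{p,q}$.
The index of $P$ in $G$ is the number of symmetries of the Coxeter diagram, so $\WB_n$ has index
$1$ or $3$ in $G$. By Sylow's theorem we may therefore assume that $z\in\WB_n$.
If $ze_i=\pm e_j$ with $j\neq i$ and also $ze_k=\pm e_k$, then the root
$\alpha=(e_i+e_k)/\sqrt2$ has $(z\alpha,\alpha)=\pm\frac12$, contrary to \eqref{perfect-eq}.
Hence $z$ is either diagonal or a pairing of $[n]$.
In the first case $z$ is conjugate to some $(\pm I_p)\oplus(\pm I_q)$ with $p,q>0$, which commutes
with $c_{p,q}$. In the second case $z$ is conjugate to the map $e_i\leftrightarrow e_{i+n/2}$,
which commutes with $c_{n/2,n/2}$.
\end{proof}

\section{Perfect models for exceptional groups}\label{e-sect}

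\subsection{Dihedral groups and type \texorpdfstring{$\tH_3$}{H3}}

\begin{proposition}\label{h3-prop}
The Coxeter groups of types $\tI_2(m)$ and $\tH_3$ have perfect models.
\end{proposition}

\begin{proof}
The model in Example~\ref{intro-ex} is perfect: it is given by the triple $(\{s\},1,\sgn)$ and the
triples $(S,1,\sigma)$ with $\sigma(s)=1$.

In type $\tH_3$ we have $W=\Alt_5\times\{\pm1\}$, where the alternating group $\Alt_5$ is the kernel
of $\sgn$. Let $s$ and $t$ be the two commuting simple generators, and let
$\TT=(\{s,t\},1,\sigma)$ with $\sigma(s)=1$ and $\sigma(t)=-1$.
The reflections $s$ and $t$ are conjugate in $W$, so $\chi^\TT$ vanishes outside $\Alt_5$ by
\eqref{ind-eq}, as do $\one+\sgn$ and $r_W$. The $15$ involutions in $\Alt_5$ are conjugate to $st$,
whose centralizer in $W$ has order $8$. The values on $\Alt_5$ are therefore as follows:
\[
\begin{array}{c|ccc}
\text{order of element} & 1 & 2 & 3\text{ or }5\\ \hline
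\chi^\TT & 30 & -2 & 0\\
\one+\sgn & 2 & 2 & 2\\
r_W=2r_{\Alt_5} & 32 & 0 & 2
\end{array}
\]
By \eqref{fs-eq}, the triples $\TT$, $(S,1,\one)$, and $(S,1,\sgn)$ form a perfect model.
\end{proof}

\subsection{Types E, F, and \texorpdfstring{$\tH_4$}{H4}}

We need the following facts about an irreducible finite Coxeter group $P$ acting on $V_P$; see
\cite[Ch.~3]{Humphreys}. The ring of invariant polynomials is freely generated by homogeneous
elements of certain \defn{degrees} $d_i$, and Molien's formula reads
\begin{equation}\label{molien-eq}
\frac1{|P|}\sum_{w\in P}\frac1{\det(1-xw)}=\prod_i\frac1{1-x^{d_i}}.
\end{equation}
A \defn{Coxeter element} $c$, that is, a product of all the simple generators, has eigenvalues
$\zeta^{d_i-1}$, where $\zeta=e^{2\pi\sqrt{-1}/h}$ and $h=\max_i d_i$. The degrees that concern us
are
\[
\tE_6:\ 2,5,6,8,9,12,\qquad\quad \tF_4:\ 2,6,8,12,\qquad\quad \tH_4:\ 2,12,20,30.
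\]

\begin{proposition}\label{e-prop}
If $W$ has an irreducible factor $W_1$ of type $\tE_6$, $\tE_7$, $\tE_8$, $\tF_4$, or $\tH_4$, then
$W$ has no perfect model.
\end{proposition}

\begin{proof}
In type $\tE$ let $P\subseteq W_1$ be the standard parabolic subgroup of type $\tE_6$, and otherwise
let $P=W_1$. Let $c$ be a Coxeter element of $P$. It is elliptic in $P$. It lies in $[P,P]$ because
each conjugacy class of reflections of $P$ contains an even number of simple generators.

We claim that $c$ is not a square. Suppose $c=y^2$ with $y\in W_1$. Since $h$ is even, $y$ has an
eigenvalue of order $2h$. The characteristic polynomial of $y$ has coefficients in $\QQ$ in types
$\tE$ and $\tF$, where $2h=24$, and in $\QQ(\sqrt5)$ in type $\tH_4$, where $2h=60$.
In both cases a root of unity of order $2h$ has degree at least $8$ over the field in question,
since Euler's function has $\varphi(24)=8$ and $\varphi(60)=16$.
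So $c$ has at least eight eigenvalues of order $h$, counted with multiplicity. The list of degrees
shows that it has only four, which proves the claim.

By Lemma~\ref{key-lem}, it remains to find an elliptic square $g\in P$ such that every perfect
isometry $z$ of $V_P$ that commutes with $g$ also commutes with $c$.

\smallskip
\emph{Type $\tH_4$.} Take $g=c^2$, which is elliptic because $-1$ is not an eigenvalue of $c$.
The numbers $d_i-1$ are all odd, so $c^{15}=-1$ and $c=-g^8$. Anything that commutes with $g$
therefore commutes with $c$.

\smallskip
\emph{Type $\tE_6$.} The right side of \eqref{molien-eq} has a pole at a primitive ninth root of
unity, so some $g\in P$ has an eigenvalue of order $9$. (This is a special case of
\cite[Thm.~3.4]{Springer}.) The characteristic polynomial of $g$ on $V_P$ is rational of degree six,
so it is the irreducible polynomial $x^6+x^3+1$. Thus $g$ is elliptic, and it is a square since it
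has odd order. Both $g$ and $z$ preserve the rational span of $\Phi_P$, on which $g$ acts
irreducibly. The $\pm1$-eigenspaces of $z$ in this rational space are $g$-stable, so $z=\pm1$.

\smallskip
\emph{Type $\tF_4$.} Take $g=c^4$, all of whose eigenvalues on $V_P$ have order $3$. We again show
that $z=\pm1$. If not, then the two eigenspaces of $z$ are planes, because they are $g$-stable and
$g$ has no real eigenvalue. In suitable orthonormal coordinates we then have
\[
q(v):=(zv,v)=x_1^2+x_2^2-x_3^2-x_4^2.
\]
On the unit sphere in $\RR^4$, the monomials $x_i^4$ and $x_i^2x_j^2$ with $i\neq j$ have means
$\frac18$ and $\frac1{24}$, so $q^2$ has mean $\frac13$.
The average of $q^2$ over $P$ is an invariant quartic. As the degrees of $P$ are $2,6,8,12$, it is a
multiple of $(v,v)^2$, and so it equals $\frac13$ everywhere on the unit sphere.\footnote{This is the
standard argument that group orbits are spherical designs; see \cite{GS}.}
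Summing over the $48$ roots gives $\sum_{\alpha\in\Phi_P}q(\alpha)^2=16$.
By \eqref{perfect-eq}, this says that exactly $16$ roots satisfy $z\alpha=\pm\alpha$.
But $g$ permutes these roots in orbits of size three, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
If every irreducible factor of $W$ has one of the types listed in the theorem, then $W$ has a perfect
model by Propositions~\ref{ab-prop}, \ref{d-odd-prop}, and \ref{h3-prop} and Lemma~\ref{prod-lem}.
Otherwise, by the classification of finite Coxeter groups, some factor has type $\tD_{2m}$ with
$m\geq2$, $\tE_6$, $\tE_7$, $\tE_8$, $\tF_4$, or $\tH_4$. Then $W$ has no perfect model by
Propositions~\ref{d-even-prop} and \ref{e-prop}. Both assertions of the theorem follow.
\end{proof}

\end{document}
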